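\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\nset}{{\underline n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Multiple vector bundles in infinite dimensions]{Multiple vector bundles in infinite dimensions: decompositions and the loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies multiple vector bundles of class $C^r$ that are modelled on arbitrary locally convex spaces. We prove that for $r\ge n-1$ an $n$-fold vector bundle has decompositions of class $C^{r-n+1}$. They always exist locally, and they exist globally if the base has partitions of unity. The loss of $n-1$ derivatives is optimal for every $n$ and $r$, already for Hilbert fibres over the real line. In particular, an $n$-fold vector bundle of class $C^{n-2}$ need not have even a continuous decomposition. In finite rank no derivative is lost. We also decompose smooth $\infty$-fold vector bundles in the locally convex setting.
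\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two ways of defining a double vector bundle. Pradines \cite{Pr} uses an atlas with bilinear changes of charts, while Mackenzie \cite{Ma} asks for two compatible vector bundle structures on one manifold. To pass from the second definition to the first, one has to \emph{decompose} the double vector bundle, that is, to identify it with the fibre product of its sides and its core. The same problem arises for $n$-fold vector bundles \cite{GR09,GM}, which have one \emph{building bundle} $A_I$ for each non-empty $I\subseteq\nset=\{1,\dots,n\}$. Heuer and Jotz Lean \cite{HJ20} prove that a smooth, finite-dimensional $n$-fold vector bundle is isomorphic to the fibre product of its building bundles, and they extend this to $\infty$-fold vector bundles.

Their proof uses finite local frames, ranks and the submersion theorem. None of these is available for general locally convex spaces, although multiple vector bundles occur there as soon as one applies the tangent functor to a vector bundle, for instance to one of the Lie algebroids of \cite{PS,Sh}. We remove the restriction on the dimension, and we determine exactly how much differentiability a decomposition requires.

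\begin{thm}\label{main}
Let $n\ge2$ and $r\in\{0,1,\dots,\infty\}$.
\begin{enumerate}
\item[(a)] Let $r\ge n-1$, and let $\E$ be an $n$-fold vector bundle of class $C^r$ over $M$, modelled on locally convex spaces. Then $\E$ has a decomposition of class $C^{r-n+1}$ near each point of $M$. It has a global one if $M$ is $C^{r-n+1}$-paracompact.
\item[(b)] Let $n-2\le r<\infty$. There is an $n$-fold vector bundle of class $C^r$ over $\R$, with separable Hilbert spaces as fibres, that has no decomposition of class $C^{r-n+2}$ over any neighbourhood of $0$.
\item[(c)] An $n$-fold vector bundle of class $C^r$ and of finite rank has local decompositions of class $C^r$. It has a global one if its base is $C^r$-paracompact.
\end{enumerate}
\end{thm}

Thus, for $k\le r$, \emph{all $n$-fold vector bundles of class $C^r$ have local decompositions of class $C^k$ if and only if $k+n-1\le r$}. With $r=\infty$, part (a) is the decomposition theorem for arbitrary locally convex model spaces, which need not even be complete. In this generality the building bundles are direct summands of vector bundles, but they can fail to be locally trivial themselves.

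The proof rests on a description of all decompositions. They correspond to families of multilinear retractions onto the building bundles, and the members of such a family can be chosen \emph{independently of each other}. Each retraction is obtained from a local trivialisation by differentiating once in $n-1$ of the $n$ directions. Part (b) shows that none of these derivatives can be saved.

\subsection{Outline of the paper}
Section \ref{sec:def} defines multiple vector bundles of class $C^r$ and their building bundles. In Section \ref{sec:dec} we describe decompositions by core projections and prove parts (a) and (c) of Theorem \ref{main}. Section \ref{sec:infty} treats $\infty$-fold vector bundles, and gives the obstruction to a global decomposition over an arbitrary base. Section \ref{sec:ex} contains the examples that prove (b), and an example of a core that is not locally trivial.

\subsection{Relation with other work}
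The smooth finite-dimensional case of Theorem \ref{main} is the result of \cite{HJ20}. Heuer and Jotz \cite{HJ23} close a gap in its proof and extend it to symmetric $n$-fold vector bundles. Earlier, Grabowski and Rotkiewicz \cite{GR09,GR12} obtained local decompositions in that setting from the commuting scalar multiplications. We know of no previous decomposition theorem for general $n$-fold vector bundles in infinite dimensions or of finite differentiability. Our proofs do not use these results, but they use several known ideas.

Taking Taylor coefficients along the scalar multiplications, as in Proposition \ref{local}, is the method of \cite{GR09,GR12}. The limit in Lemma \ref{double} is a form of the normal functor argument of Meinrenken and Pike \cite[Appendix A]{MP}, and for $n=2$ the description of splittings by double-linear functions also appears in their paper. In finite rank we use the scaling argument of Li-Bland and \v Severa \cite{LS}, the frames of del Carpio-Marek \cite{dCM}, and the ultracore sequences of \cite{HJ20}. Patching with a partition of unity goes back to \cite{Pr}. Finally, the examples in (b) follow the plan by which Enflo, Lindenstrauss and Pisier \cite{ELP} built a twisted Hilbert space (see also \cite{KP}): one adds up finite-dimensional maps that are almost linear but far from all linear maps. Our blocks are different from theirs, since they have to be multilinear and to satisfy sharp derivative estimates.

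\subsection{Preparation: calculus on locally convex spaces}
Locally convex spaces are real and Hausdorff. We use the calculus of Bastiani, as presented in \cite{GN}. A continuous map $f$ is $C^r$ if its iterated directional derivatives $d^pf(x;v_1,\dots,v_p)$, $p\le r$, exist and are jointly continuous. The differential $df(x;\cdot)$ is then linear, and the chain rule and the symmetry of higher derivatives hold. A $C^1$ map $f$ is $C^{l+1}$ if and only if $df$ is $C^l$. Maps between Banach spaces that are $C^r$ in the sense of Fr\'echet are $C^r$.

Manifolds are Hausdorff and locally modelled on locally convex spaces. A vector bundle of class $C^r$ has fibrewise linear local trivialisations that are $C^r$ diffeomorphisms. A manifold is \textbf{$C^k$-paracompact} if every open cover has a subordinate, locally finite partition of unity of class $C^k$. The next lemma takes the place of the inverse function theorem.

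\begin{lemma}\label{inverse}
Let $T$ be a $C^k$ morphism of vector bundles over the identity of the base. If $T$ is a homeomorphism, then $T^{-1}$ is $C^k$.
\end{lemma}

\begin{proof}
Let $k\ge1$. In local trivialisations, write $T(x,v)$ and $R(x,w)$ for the fibre components of $T$ and $T^{-1}$. With $v=R(x,w)$,
\[
\frac{R(x+tu,w+tw')-R(x,w)}{t}=R\Bigl(x+tu,\;w'-\frac{T(x+tu,v)-T(x,v)}{t}\Bigr).
\]
As $R$ is continuous, $dR(x,w;u,w')=R\bigl(x,w'-dT(x,R(x,w);u,0)\bigr)$. So if $R$ is $C^l$ with $l<k$, then $dR$ is $C^l$ and $R$ is $C^{l+1}$.
\end{proof}

\section{Multiple vector bundles of class $C^r$}\label{sec:def}

In this section we fix the notation, construct the decomposed model of a multiple vector bundle, and study the double projections.

\subsection{Multiple vector bundles}
The following is the definition of \cite{HJ20}, read in our setting.

\begin{mydef}
Let $\Lambda$ be a set, and consider the category of finite subsets of $\Lambda$, with an arrow $S\to S'$ when $S'\subseteq S$. A \textbf{multiple vector bundle of class $C^r$} is a functor $\E\colon S\mapsto E_S$ from this category to $C^r$ manifolds, in which each $E_S\to E_{S\setminus\{i\}}$, $i\in S$, is a $C^r$ vector bundle and each elementary square is a double vector bundle. The latter means that the structure maps of either vector bundle structure are vector bundle morphisms for the other one.

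The \textbf{base} is $M=E_\emptyset$. We call $\E$ \textbf{$n$-fold} if $\Lambda=\nset$, \textbf{$\infty$-fold} if $\Lambda=\N$, and \textbf{of finite rank} if all these vector bundles have finite rank. A \textbf{morphism} is a natural transformation that is a morphism for all these vector bundles.
\end{mydef}

Let $\E$ be $n$-fold, with total space $E=E_\nset$. Using the zero sections, we regard every face $E_S$ as a subset of $E$. It is a $C^r$ retract of $E$. The \emph{sides} are $X_i=E_{\nset\setminus\{i\}}$. We write $+_i$ for the addition and $h^i_t$ for the multiplication by $t\in\R$ in the bundle $E\to X_i$, so that $z_i:=h^i_0$ is its projection. We put $z_J=\prod_{j\in J}z_j$ and $\pi=z_\nset\colon E\to M$.

A map is \textbf{linear in direction $i$} if it is linear on each fibre of $z_i$. For $i\ne j$, the map $h^j_t$ commutes with $h^i_s$ and is linear in direction $i$. Moreover the interchange law
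\begin{equation}\label{interchange}
(e_1+_je_2)+_i(e_3+_je_4)=(e_1+_ie_3)+_j(e_2+_ie_4)
\end{equation}
holds whenever both sides are defined. For $y\in X_i\cap X_j$, consider the core
\[
K_y=\{\kappa\in E\mid z_i\kappa=z_j\kappa=y\}.
\]
By \eqref{interchange}, the additions $+_i$ and $+_j$ agree on $K_y$. So do the scalar multiplications, first for rational scalars and then, by continuity, for all scalars.

\subsection{Building bundles and the decomposed model}
For a finite non-empty set $I$ of indices, the \textbf{building bundle} $A_I$ is
\[
A_I=\{a\in E_I\mid z_ia=\pi(a)\text{ for all }i\in I\}.
\]
Its fibres over $M$ are vector spaces, with the structure given by any $i\in I$. A map into $A_I$ is called $C^k$ if it is $C^k$ as a map into $E_I$.

For $i\in S$, let $N_{S,i}$ be the restriction to $M$ of the vector bundle $E_S\to E_{S\setminus\{i\}}$. The maps $z_j$, $j\in S\setminus\{i\}$, are commuting idempotent endomorphisms of the $C^r$ vector bundle $N_{S,i}\to M$. Therefore
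\begin{equation}\label{summands}
N_{S,i}=\bigoplus_{i\in I\subseteq S}A_I,\qquad\text{with the $C^r$ projections}\quad \varrho_I=z_{S\setminus I}\prod_{j\in I\setminus\{i\}}(1-z_j).
\end{equation}
In finite rank, the $A_I$ are thus $C^r$ vector bundles. In general they are only direct summands of vector bundles; see Section \ref{sec:core}.

Let $E^\A_S$ be the fibre product over $M$ of the $A_I$ with $\emptyset\ne I\subseteq S$. For $S=\{i_1,\dots,i_l\}$, equation \eqref{summands} identifies it with the vector bundle
\[
N_{S,i_1}\oplus N_{S\setminus\{i_1\},i_2}\oplus\dots\oplus N_{\{i_l\},i_l}.
\]
For the resulting manifold structure, a map into $E^\A_S$ is $C^k$, $k\le r$, if and only if all its components in the $A_I$ are $C^k$. Hence this structure does not depend on the ordering of $S$. The projection $E^\A_S\to E^\A_{S\setminus\{i\}}$ is a pullback of $N_{S,i}$. So we get a multiple vector bundle $\E^\A$ of class $C^r$, in which $+_i$ adds the components with $i\in I$. Its building bundles are again the $A_I$.

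\begin{mydef}
Let $k\le r$. A \textbf{decomposition of class $C^k$} of $\E$ is an isomorphism $\mathcal S\colon\E^\A\to\E$ that is the identity on $M$ and on all $A_I$, such that $\mathcal S$ and $\mathcal S^{-1}$ are $C^k$.
\end{mydef}

\subsection{The double projections}
Fix $i\neq j$. For $e\in E$ and $\kappa\in K_{z_iz_je}$, we set
\[
e\boxplus\kappa=e+_i(z_ie+_j\kappa).
\]
This element has the same images as $e$ under $z_i$ and $z_j$.

\begin{lemma}\label{double}
Let $\E$ be an $n$-fold vector bundle of class $C^r$.
\begin{enumerate}
\item[(a)] We also have $e\boxplus\kappa=e+_j(z_je+_i\kappa)$. If $z_ie=z_ie'$ and $z_je=z_je'$, then
\[\delta(e,e')=(e-_ie')-_jz_ie\]
is the unique $\kappa\in K_{z_iz_je}$ with $e=e'\boxplus\kappa$.
\item[(b)] Let $r\ge1$. Each point of $X_i\cap X_j$ has a neighbourhood $O$ in $X_i\cap X_j$ with the following property. There is a continuous map $s$ with values in $E$, defined on the pairs $(a,b)\in X_j\times X_i$ with $z_ia=z_jb\in O$, such that $z_js(a,b)=a$ and $z_is(a,b)=b$.
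\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is \eqref{interchange} for $(e,z_je,z_ie,\kappa)$. For the second, put $y=z_iz_je$. The element $e-_ie'$ has the projections $z_ie$ and $y$. Hence $\delta(e,e')$ is defined and lies in $K_y$. Solving $e=e'\boxplus\kappa$ for $\kappa$ gives the formula.

(b) Trivialise $E\to X_i$ over an open neighbourhood $W$ of the given point, and let $O=W\cap X_j$. For $b\in W$ with $z_jb\in O$, the trivialisation gives a linear isomorphism $\psi(b)\colon z_i^{-1}(z_jb)\to z_i^{-1}(b)$, which is the identity if $b\in O$. For a pair $(a,b)$ as in the statement and small $t$, put
\[
\gamma(t)=\psi(h^j_tb)\,a.
\]
This is a $C^1$ function of $(t,a,b)$, with $\gamma(0)=a$ and $z_i\gamma(t)=h^j_tb$. In a trivialisation of the other bundle $E\to X_j$ near $a$, write $\gamma=(\beta,v)$. Then $v(0)=0$, and so
\[
s(a,b):=\lim_{t\to0}h^j_{1/t}\gamma(t)=(a,v'(0))
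\]
exists and depends continuously on $(a,b)$. Clearly $z_js(a,b)=a$. Since $z_ih^j_{1/t}\gamma(t)=b$ for $t\ne0$, we also have $z_is(a,b)=b$.
\end{proof}

\section{Decompositions of $n$-fold vector bundles}\label{sec:dec}

We first reduce the construction of a decomposition to a separate problem for each building bundle. We then solve this problem, in general and in finite rank.

\subsection{Core projections and decompositions}

\begin{mydef}
A \textbf{core projection} for $I$ is a map $\theta_I\colon E_I\to A_I$ over $M$ that is linear in each direction $i\in I$ and restricts to the identity on $A_I$.
\end{mydef}

For $\#I=1$, the only core projection is the identity. Given a core projection for each $I$, we define
\begin{equation}\label{Theta}
\Theta\colon E_S\to E^\A_S,\qquad \Theta(e)=\bigl(\theta_I(z_{S\setminus I}e)\bigr)_{\emptyset\ne I\subseteq S}.
\end{equation}
The $I$-component is linear in direction $i$ if $i\in I$, and it depends only on $z_ie$ if $i\notin I$. So $\Theta$ is a morphism $\E\to\E^\A$. It is the identity on each $A_J$, because $z_{J\setminus I}A_J\subseteq M$ for $I\subsetneq J$.

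\begin{thm}\label{bijection}
Let $\E$ be an $n$-fold vector bundle of class $C^r$, and let $k\le r$. Assume that $r\ge1$ or that $\E$ has finite rank. Then $(\theta_I)_I\mapsto\Theta^{-1}$ is a bijection from the families of $C^k$ core projections onto the decompositions of class $C^k$.
\end{thm}

\begin{proof}
If $\mathcal S$ is a decomposition, then the $I$-component of $\mathcal S^{-1}$ on $E_I$ is a core projection, and $\mathcal S^{-1}$ has the form \eqref{Theta} by naturality. So we only have to show that $\Theta$ always has a $C^k$ inverse. This is trivial for $n=1$. By induction, we may assume that it holds on all proper faces.

Write $F=E^\A_\nset$. Then $\Theta\colon E\to F$ is a $C^k$ morphism of the vector bundles in direction $1$, over a $C^k$ diffeomorphism of their bases. By \eqref{summands}, it is the identity of $N_{\nset,1}$ over $M\subseteq X_1$.

Assume first that the rank is finite. Then $\Theta$ is invertible on the fibres over a neighbourhood of $M$ in $X_1$. For $\varepsilon>0$, the map $h_\varepsilon=h^2_\varepsilon\cdots h^n_\varepsilon$ is an automorphism of the bundle in direction $1$, and it commutes with $\Theta$. Since $h_\varepsilon b\to\pi(b)$ as $\varepsilon\to0$, for all $b\in X_1$, the map $\Theta$ is invertible on every fibre. Its inverse is $C^k$ by Cramer's rule.

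Now let $r\ge1$. By Lemma \ref{inverse}, it suffices to show that $\Theta$ is a homeomorphism. Let $B_1=M$ and $B_j=E_{\{2,\dots,j\}}$, so that $B_n=X_1$ and $z_jB_j=B_{j-1}$. Put
\[
Y_j=z_1^{-1}(B_j)\subseteq E,\qquad Y_j'=z_1^{-1}(\Theta B_j)\subseteq F.
\]
We prove by induction on $j$ that $\Theta\colon Y_j\to Y_j'$ is a homeomorphism. For $j=1$ it is the identity of $N_{\nset,1}$.

Let $j\ge2$ and $f\in Y_j'$. As $\Theta$ is invertible on the sides, we can define
\[
b=\Theta^{-1}(z_1f)\in B_j,\qquad a=\Theta^{-1}(z_jf)\in X_j,\qquad y=z_jb=z_1a\in B_{j-1}.
\]
Apply Lemma \ref{double} to the directions $1$ and $j$, with a neighbourhood $O$ of $y$. The elements $f$ and $\Theta s(a,b)$ have the same images under $z_1$ and $z_j$. Hence
\[
\kappa'=\delta\bigl(f,\Theta s(a,b)\bigr)\in K_{\Theta y}\subseteq Y'_{j-1}
\]
is defined, and it has a unique preimage $\kappa\in Y_{j-1}$. Since $\Theta$ is injective on the sides, $\kappa\in K_y$. Then
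\begin{equation}\label{preimage}
e=s(a,b)\boxplus\kappa
\end{equation}
satisfies $\Theta e=\Theta s(a,b)\boxplus\kappa'=f$.

Any preimage of $f$ has the projections $a$ and $b$. It is therefore of the form $s(a,b)\boxplus\tilde\kappa$ with $\tilde\kappa\in K_y$ and $\Theta\tilde\kappa=\kappa'$, and so it equals $e$. Finally, \eqref{preimage} depends continuously on $f$ as long as $y$ stays in $O$. This completes the induction.
\end{proof}

\subsection{Existence of decompositions}

\begin{prop}\label{local}
Let $\E$ be an $n$-fold vector bundle of class $C^r$, with $r\ge n-1\ge1$. Each point of $M$ has a neighbourhood over which there is a core projection for $\nset$ of class $C^{r-n+1}$.
\end{prop}

\begin{proof}
Choose a trivialisation $z_1^{-1}(W)\cong W\times G$ of $E\to X_1$ over an open neighbourhood $W$ of the point. Let $U=W\cap M$, and shrink $W$ so that $\pi(W)=U$. In this trivialisation, the projection $\varrho_\nset$ of \eqref{summands} is a family of idempotents $\varrho(m)$ of $G$, for $m\in U$. The image of $\varrho(m)$ is the closed subspace $A_\nset(m)$. Define the $C^r$ map
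\[
f\colon z_1^{-1}(W)\to G,\qquad f(b,v)=\varrho(\pi b)\,v.
\]
For $t=(t_2,\dots,t_n)$, put $h_t=h^2_{t_2}\cdots h^n_{t_n}$. If $e\in\pi^{-1}(U)$, then $z_1h_0e=\pi(e)\in W$. So $(t,e)\mapsto f(h_te)$ is $C^r$ on an open neighbourhood of $\{0\}\times\pi^{-1}(U)$, and it takes its values in $A_\nset(\pi e)$. Hence
\[
\theta(e)=\frac{\partial^{\,n-1}}{\partial t_2\cdots\partial t_n}\Big|_{t=0}f(h_te)\ \in A_\nset(\pi e)
\]
defines a map of class $C^{r-n+1}$.

The map $\theta$ is linear in direction $1$, because $f$ and all $h_t$ are. Let $j\ge2$, and take the derivative with respect to $t_j$ last. Then $\theta(e)=\frac{d}{dt}\big|_{t=0}\,g(h^j_te)$, where
\[
g(e)=\Bigl(\prod_{i\ne1,j}\frac{\partial}{\partial t_i}\Big|_{t_i=0}\Bigr)f\Bigl(\prod_{i\neq1,j}h^i_{t_i}\,e\Bigr).
\]
The function $g$ is defined near the zero section of $z_j$ over $U$, and it is $C^1$ since $r-(n-2)\ge1$. So on each fibre of $z_j$, the map $\theta$ is the differential of $g$ at the origin, which is linear.

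Finally, for $c\in A_\nset$ we have $f(h_tc)=t_2\cdots t_n\,c$, and therefore $\theta(c)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $k=r-n+1$. Proposition \ref{local}, applied to the faces $E_I$ with $\#I\ge2$, gives core projections of class $C^k$ for all $I$ near any given point. Theorem \ref{bijection} turns them into a local decomposition.

Suppose that $M$ is $C^k$-paracompact. Cover it by open sets $U_\alpha$ over which there are core projections $\theta_{I,\alpha}$, and choose a subordinate partition of unity $(\varphi_\alpha)$. Then
\begin{equation}\label{patch}
\theta_I=\sum_\alpha(\varphi_\alpha\circ\pi)\,\theta_{I,\alpha}
\end{equation}
is a global core projection of class $C^k$, and Theorem \ref{bijection} applies again.
\end{proof}

\subsection{The case of finite rank}
In finite rank, we can replace the derivatives by finite differences. Theorem \ref{main}(c) follows from the next proposition, together with \eqref{patch} and Theorem \ref{bijection}.

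\begin{prop}\label{finite}
Let $\E$ be an $n$-fold vector bundle of class $C^r$ and of finite rank, with $0\le r\le\infty$. Each point of $M$ has a neighbourhood over which there is a core projection for $\nset$ of class $C^r$.
\end{prop}

\begin{proof}
We use induction on $n$; the case $n=1$ is trivial. After shrinking $M$, we may assume that $A_I=M\times V_I$ for Euclidean spaces $V_I$, and that there are $C^r$ core projections for all $I\subsetneq\nset$. Put
\[
C=V_\nset,\qquad P=M\times\prod_{\emptyset\neq I\subsetneq\nset}V_I.
\]
Formula \eqref{Theta}, without its top component, defines a morphism $\Phi\colon E\to P$. By Theorem \ref{bijection}, it is a $C^r$ diffeomorphism on every side.

\emph{Step 1: the action of $C$.} Choose an ordering $(i_1,\dots,i_n)$ of $\nset$. For $e\in E$ and $c\in C=A_\nset(\pi e)$, put $e_0=e$, $e_l=z_{i_l}e_{l-1}$ and
\[
e*c=e_0+_{i_1}\bigl(e_1+_{i_2}(\cdots(e_{n-1}+_{i_n}c)\cdots)\bigr).
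\]
By descending induction on $l$, the bracket that starts with $e_l$ has the same image as $e_l$ under every $z_i$. So all sums are defined, and $z_i(e*c)=z_ie$ for all $i$. In particular $\Phi(e*c)=\Phi(e)$. By Lemma \ref{double}(a), two consecutive indices can be exchanged, so $e*c$ does not depend on the ordering. Putting $j$ first, or $i$ and $j$ first, gives
\begin{equation}\label{star}
e*c=e+_j(z_je*c),\qquad e*c=e\boxplus(z_iz_je*c).
\end{equation}
Putting $j$ last shows that for $b\in X_j$ the map $c\mapsto b*c$ is a linear injection into $z_j^{-1}(b)$. Moreover $h^i_t(e*c)=(h^i_te)*(tc)$. We call a $C$-valued function $f$ \emph{equivariant} if $f(e*c)=f(e)+c$.

\emph{Step 2: for each $j$, there is an equivariant $C^r$ function $f_j\colon E\to C$ that is linear in direction $j$.} Consider the complex of vector bundles over $X_j$
\[
0\longrightarrow X_j\times C\overset{*}{\longrightarrow}E\overset{\Phi}{\longrightarrow}P\longrightarrow0 .
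\]
It is exact over $M$ by \eqref{summands}, and hence near $M$. Scaling with $h_\varepsilon=\prod_{i\ne j}h^i_\varepsilon$ shows that it is exact everywhere.

Identify $X_j$ with $M\times\prod_{I\not\ni j}V_I$. After shrinking $M$, the first map has a fibrewise linear $C^r$ left inverse $f$ over a set $\{(m,v)\mid |v|<\eta\}$, with $0<\eta\le1$. For $z_je=(m,v)$, put
\[
f_j(e)=\varepsilon^{1-n}f(h_\varepsilon e),\qquad\text{where }\varepsilon=\frac{\eta}{1+|v|^2}.
\]
Then $f_j$ is defined on all of $E$, it is linear in direction $j$, and $f_j(b*c)=c$ for $b\in X_j$. By \eqref{star} it is equivariant.

It follows that $(\Phi,f_j)\colon E\to P\times C$ is a $C^r$ diffeomorphism, which turns $*$ into translation. So the difference of two equivariant functions is a function on $P$, and it is $C^r$ if both of them are.

\emph{Step 3: for $i\ne j$ and $y\in X_i\cap X_j$, there is an equivariant function $f_{ij}$ on $D_y=(z_iz_j)^{-1}(y)$ that is linear in the directions $i$ and $j$.} Choose bases $(a_\alpha)$ and $(b_\beta)$ of the two sides $z_jD_y$ and $z_iD_y$. Since $\Phi$ is surjective, and bijective on the sides, there are $d_{\alpha\beta}\in D_y$ with $z_jd_{\alpha\beta}=a_\alpha$ and $z_id_{\alpha\beta}=b_\beta$. Set
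\[
\sigma\Bigl(\sum_\alpha\lambda_\alpha a_\alpha,\sum_\beta\mu_\beta b_\beta\Bigr)=\sum_\alpha h^i_{\lambda_\alpha}\Bigl(\sum_\beta h^j_{\mu_\beta}d_{\alpha\beta}\Bigr),
\]
where the inner sum uses $+_j$ and the outer sum uses $+_i$. By \eqref{interchange}, this section of $(z_j,z_i)$ is linear in both directions. So is the map
\[
D_y\to K_y,\qquad e\mapsto\delta\bigl(e,\sigma(z_je,z_ie)\bigr).
\]
We compose it with a linear left inverse of $C\to K_y$, $c\mapsto y*c$. The result is equivariant by \eqref{star}.

\emph{Step 4: commuting projections.} For $\emptyset\ne I\subsetneq\nset$, choose a basis $(u_l)$ of $V_I$ and write $v_I=\sum_lv_I^lu_l$. On functions $F\colon P\to C$, define
\[
Z_IF=F|_{v_I=0},\qquad D_IF=\sum_lv_I^l\,\bigl(F|_{v_I=u_l}-F|_{v_I=0}\bigr).
\]
These operators preserve the class $C^r$. They all commute, since $Z_ID_I=D_IZ_I=0$ and different $I$ involve different variables. Hence the operators
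\[
\Pi_j=\sum_{I\ni j}D_I\prod_{J\ni j,\ J\ne I}Z_J
\]
commute as well. The function $\Pi_jF$ is linear in direction $j$, and it equals $F$ if $F$ is linear in direction $j$. Also, $\Pi_i$ and $\Pi_j$ act separately on the functions on each set $\Phi(D_y)$.

For an equivariant $C^r$ function $f$, put $\widehat\Pi_jf=f_j+\Pi_j(f-f_j)$. This is an equivariant $C^r$ function that is linear in direction $j$. Suppose that $f$ is linear in a direction $i\ne j$. On $D_y$, the function $f_j-f_{ij}$ is fixed by $\Pi_j$, and $f-f_{ij}$ is fixed by $\Pi_i$. Therefore
\[
\widehat\Pi_jf=f_{ij}+\Pi_j(f-f_{ij})=f_{ij}+\Pi_i\Pi_j(f-f_{ij})\quad\text{on }D_y,
\]
and $\widehat\Pi_jf$ is still linear in direction $i$.

So $\theta=\widehat\Pi_n\cdots\widehat\Pi_2f_1$ is $C^r$, equivariant, and linear in all directions. For $c\in A_\nset(m)$ we get $\theta(c)=\theta(m*c)=c$.
\end{proof}

\section{Decompositions of $\infty$-fold vector bundles}\label{sec:infty}

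Since the core projections are independent of each other, infinite index sets need no limit argument. For the same reason, the obstruction to a global decomposition is abelian.

Let $\E$ be a multiple vector bundle of class $C^r$ with an arbitrary index set $\Lambda$. Assume that $r=\infty$ or that $\E$ has finite rank. For a finite non-empty $I\subseteq\Lambda$, let $\mathcal K_I$ be the sheaf on $M$ of $C^r$ maps $E_I|_U\to A_I|_U$ over $U$ that are linear in all directions of $I$ and vanish on $A_I$. By Propositions \ref{local} and \ref{finite}, the local $C^r$ core projections for $I$ form a torsor under $\mathcal K_I$. Let $\omega_I\in H^1(M,\mathcal K_I)$ be its class.

\begin{thm}\label{infinite}
In this situation, $\E$ has a decomposition of class $C^r$ if and only if all the classes $\omega_I$ vanish. This is the case if $M$ is $C^r$-paracompact. In particular, every smooth $\infty$-fold vector bundle over a $C^\infty$-paracompact manifold has a smooth decomposition.
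\end{thm}

\begin{proof}
The class $\omega_I$ vanishes if and only if there is a global core projection for $I$. A decomposition provides one for every $I$. Conversely, choose one for every $I$. Then \eqref{Theta} is a morphism $\E\to\E^\A$, and Theorem \ref{bijection} shows that it has a $C^r$ inverse on each $E_S$. The second claim follows from \eqref{patch}.
\end{proof}

\begin{rmk}
In infinite rank, the assumption $r=\infty$ is necessary. Indeed, let $r<\infty$ and take the example of Theorem \ref{main}(b) with $n=r+2$. Then $S\mapsto E_{S\cap\nset}$ is an $\infty$-fold vector bundle of class $C^r$ without a continuous decomposition.

Some assumption on the base is necessary for global decompositions as well. Let $M$ be a connected finite-dimensional smooth manifold. A smooth decomposition of $TTM$ is a linear connection on $M$. It parallelises the frame bundle, which is then metrisable, and so $M$ must be paracompact. We do not know whether paracompactness alone suffices for infinite-dimensional bases that have no smooth partitions of unity.
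\end{rmk}

\section{Examples: the loss of derivatives}\label{sec:ex}

In this section we prove Theorem \ref{main}(b). Throughout, $n\ge2$ is fixed.

\subsection{Almost multilinear maps}
We need $n$ maps, each linear in one of $n$ variables, that are close to each other but far from every multilinear map. For $a=(a_1,\dots,a_n)$, we write $\|a\|=\max_j|a_j|$, where $|\cdot|$ is the Euclidean or Hilbert norm.

\begin{lemma}\label{block}
For every $0<t\le1/2$, there are integers $d,N$ and smooth maps $\gamma_1,\dots,\gamma_n\colon(\R^d)^n\to\R^N$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\gamma_i$ is linear in $a_i$.
\item[(b)] For $\|a\|\le1$ and $p\ge0$, we have $\|D^p(\gamma_i-\gamma_j)(a)\|\le c_p\,t^{\,n-1-p}$, where $c_p$ depends only on $p$ and $n$.
\item[(c)] For every $n$-linear map $T\colon(\R^d)^n\to\R^N$ and every $\eta\in[2t,1]$,
\[
\sup_{\|a\|\le\eta}|T(a)-\gamma_1(a)|\ge\eta^n/\sqrt2 .
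\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $L>2/t^2$, and let $N=2d^n$. For large $d$, there are unit vectors $u_1,\dots,u_N\in\R^d$ with
\[
|\ip{u_k}{u_l}|\le1/L\qquad\text{for }k\ne l.
\]
To see this, choose their coordinates independently and uniformly from $\{\pm d^{-1/2}\}$. By Hoeffding's inequality, the probability of failure is at most $N^2\exp(-d/(2L^2))$, which tends to $0$.

The Gram matrix of at most $L$ of these vectors has norm at most $2$. Hence
\begin{equation}\label{bessel}
\sum_{k\in J}\ip{v}{u_k}^2\le2|v|^2\qquad\text{for all }v\in\R^d\text{ and }\#J\le L .
\end{equation}
For $|v|\le1$, the set $J(v)=\{k\mid|\ip{v}{u_k}|\ge t\}$ has fewer than $L$ elements, since otherwise \eqref{bessel} would give $Lt^2\le2$.

Fix once and for all a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Put $\psi(\alpha)=\alpha\chi(\alpha/t)$ and $\phi(\alpha)=\alpha-\psi(\alpha)$. Then $\phi$ vanishes on $[-t,t]$, and
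\[
|\psi^{(q)}|\lesssim t^{1-q}\ \ (q\ge0),\qquad|\phi^{(q)}|\lesssim t^{1-q}\ \ (q\ge1),\qquad|\phi(\alpha)|\le|\alpha| .
\]
Here and below, the implied constants depend only on $n$ and on the order of differentiation. With $\alpha_{jk}=\ip{a_j}{u_k}$, define the $k$-th components
\[
\gamma_i(a)_k=\alpha_{ik}\prod_{j\ne i}\psi(\alpha_{jk}),\qquad \beta_i(a)_k=\phi(\alpha_{ik})\prod_{j\ne i}\psi(\alpha_{jk}).
\]
Property (a) is clear.

The difference $\gamma_i-\beta_i$ does not depend on $i$, so for (b) it suffices to estimate $D^p\beta_i$. Let $v^1,\dots,v^p\in(\R^d)^n$ have norm at most $1$. The $k$-th component of $D^p\beta_i(a)(v^1,\dots,v^p)$ is the sum, over all maps $w\colon\{1,\dots,p\}\to\nset$, of the terms
\[
\phi^{(p_i)}(\alpha_{ik})\prod_{j\ne i}\psi^{(p_j)}(\alpha_{jk})\prod_{l=1}^p\ip{v^l_{w(l)}}{u_k},\qquad p_j=\#w^{-1}(j).
\]
Such a term vanishes unless $k\in J(a_i)$. If $p_i=0$, its absolute value is $\lesssim t^{n-1-p}|\ip{a_i}{u_k}|$. If $p_i\ge1$, it is $\lesssim t^{n-p}|\ip{v^l_i}{u_k}|$ for any $l$ with $w(l)=i$. In both cases, \eqref{bessel} with $J=J(a_i)$ bounds the Euclidean norm over $k$ by a constant times $t^{n-1-p}$. This proves (b).

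For (c), let $Q$ be the $n$-linear map with components $Q(a)_l=\prod_j\alpha_{jl}$, and let $a^k=(\eta u_k,\dots,\eta u_k)$. For $l\ne k$ we have $|\ip{\eta u_k}{u_l}|\le t$, and so $\gamma_1(a^k)_l=Q(a^k)_l$. On the other hand, $\gamma_1(a^k)_k=0$ because $\psi(\eta)=0$, while $Q(a^k)_k=\eta^n$. If $(e_k)$ is the standard basis of $\R^N$, this gives
\[
T(a^k)-\gamma_1(a^k)=(T-Q)(a^k)+\eta^ne_k .
\]
The values of the $n$-linear map $T-Q$ span a subspace $V$ of dimension at most $d^n=N/2$. Since $\sum_k\dist(e_k,V)^2=N-\dim V\ge N/2$, there is a $k$ with $\dist(e_k,V)\ge1/\sqrt2$. This proves (c).
\end{proof}

\subsection{Optimality of the loss}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $m=r-n+2$, so that $0\le m\le r$. For $\nu\ge1$, let $d_\nu$, $N_\nu$ and $\gamma_i^\nu$ be given by Lemma \ref{block} for $t_\nu=2^{-\nu}$. Consider the Hilbert sums and the product
\[
H=\bigoplus_\nu\R^{d_\nu},\qquad C=\bigoplus_\nu\R^{N_\nu}\ \subseteq\ \widehat C=\prod_\nu\R^{N_\nu}.
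\]
For $a\in H^n$, let $a^\nu\in(\R^{d_\nu})^n$ be its $\nu$-th block. Define
\[
w_\nu(x)=\nu^{-2}\,t_\nu^{\,m-1}\cos\Bigl(\frac{x}{t_\nu}-\frac{m\pi}2\Bigr),\qquad g_i(x,a)=\bigl(w_\nu(x)\,\gamma_i^\nu(a^\nu)\bigr)_{\nu\ge1}\in\widehat C .
\]
The map $g_i$ is linear in $a_i$.

We claim that $g_i-g_j$ is a Fr\'echet $C^r$ map $\R\times H^n\to C$. Each point of $H^n$ has a neighbourhood on which $\|a^\nu\|\le1$ for all large $\nu$. Differentiate the $\nu$-th component $q$ times in $x$ and $p$ times in $a$, with $p+q\le r$. By Lemma \ref{block}(b), the norm of the result is there at most
\[
\nu^{-2}\,t_\nu^{\,m-1-q}\cdot c_p\,t_\nu^{\,n-1-p}=c_p\,\nu^{-2}\,t_\nu^{\,r-p-q}\le c_p\,\nu^{-2}.
\]
So the series of the components converges locally uniformly, together with its derivatives up to order $r$. This proves the claim.

Now set $E_S=\R\times H^S$ for $S\subsetneq\nset$, and
\[
E=E_\nset=\bigl\{(x,a,\zeta)\in\R\times H^n\times\widehat C\ \big|\ \zeta-g_1(x,a)\in C\bigr\}.
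\]
By the claim, the $n$ maps
\[
E\to\R\times H^n\times C,\qquad(x,a,\zeta)\mapsto\bigl(x,a,\zeta-g_i(x,a)\bigr),
\]
are bijections with $C^r$ transition maps. We use them as charts. The projection $E\to X_i$ forgets $a_i$ and $\zeta$, and the linear operations in direction $i$ act on the pair $(a_i,\zeta)$. Since $g_i$ is linear in $a_i$, these operations preserve $E$, and the $i$-th chart is a global trivialisation of $E\to X_i$ with fibre $H\times C$. The compatibility conditions hold because they hold in $\R\times H^n\times\widehat C$. We obtain an $n$-fold vector bundle of class $C^r$ over $\R$. Its building bundles are $A_{\{i\}}=\R\times H$ and $A_\nset=\R\times C$; all others are zero.

Suppose that $\mathcal S$ is a decomposition of class $C^m$ over a neighbourhood $U$ of $0$. Then
\[
\mathcal S(x,a,0)=\bigl(x,a,\tau(x,a)\bigr),
\]
where $\tau(x,\cdot)\colon H^n\to\widehat C$ is $n$-linear. Reading $\mathcal S$ in the first chart, we see that $u=\tau-g_1\colon U\times H^n\to C$ is $C^m$. Thus $\partial_x^mu(0,\cdot)$ is continuous, and there are $K<\infty$ and $0<\eta\le1$ such that
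\[
|\partial_x^mu(0,a)|\le K\qquad\text{for }\|a\|\le\eta .
\]
Restrict to $a\in(\R^{d_\nu})^n$ and take $\nu$-th components. Then $\tau^\nu=u^\nu+w_\nu\gamma_1^\nu$ is $C^m$ in $x$, and $T_\nu=\partial_x^m\tau^\nu(0,\cdot)$ is $n$-linear. Since $w_\nu^{(m)}(0)=\nu^{-2}2^\nu$, we get
\[
\bigl|T_\nu(a)-\nu^{-2}2^\nu\gamma_1^\nu(a)\bigr|\le K\qquad\text{for }\|a\|\le\eta .
\]
Lemma \ref{block}(c) now gives $\nu^{-2}2^\nu\eta^n/\sqrt2\le K$ for all $\nu$ with $2t_\nu\le\eta$. This is absurd.
\end{proof}

\begin{rmk}
The proof only uses the restriction of $\mathcal S$ to the fibre product of the $A_{\{i\}}$. So there is not even a linear splitting, in the sense of \cite{HJ20}, of class $C^{r-n+2}$. For $r=n-2$, only the point $x=0$ is used. Hence there are $n$-fold vector bundles of class $C^{n-2}$ \emph{over a point}, with Hilbert fibres, that have no continuous linear splitting.
\end{rmk}

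\subsection{A core that is not locally trivial}\label{sec:core}
We finish by showing that Theorem \ref{main}(a) cannot be stated in terms of Pradines' charts, even for smooth double vector bundles with Fr\'echet fibres. The example combines a smooth family of projections whose rank jumps, as in the splicings of \cite{HWZ}, with the Eilenberg swindle.

Choose smooth functions $u_l\colon\R\to\R$, $l\in\N$, whose supports are compact subsets of $(0,\infty)$ and form a locally finite family there, such that $\sum_lu_l^2=1$ on $(0,\infty)$. On the Fr\'echet space $G=\R^\N$, define
\[
(\varrho_xv)_k=\sum_lu_k(x)u_l(x)\,v_l .
\]
For each $k$ this is a finite sum, so $(x,v)\mapsto\varrho_xv$ is smooth on $\R\times G$. The map $\varrho_x$ is idempotent. Its image $K_x$ has dimension $1$ for $x>0$, and dimension $0$ for $x\le0$. The linear maps
\[
\Sigma_x\colon K_x\times G^\N\to G^\N,\qquad\Sigma_x(\kappa,v)=\bigl(\kappa+(1-\varrho_x)v_1,\ \varrho_xv_1+(1-\varrho_x)v_2,\ \dots\bigr),
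\]
are bijective, with inverses $w\mapsto\bigl(\varrho_xw_1,\ ((1-\varrho_x)w_l+\varrho_xw_{l+1})_{l}\bigr)$.

Let $D$ be the set of all $(x,a,b,\kappa)$ with $x\in\R$, $a,b\in G^\N$ and $\kappa\in K_x$, with the operations of a decomposed double vector bundle. The two charts
\[
(x,a,b,\kappa)\mapsto\bigl(x,a,\Sigma_x(\kappa,b)\bigr),\qquad(x,a,b,\kappa)\mapsto\bigl(x,b,\Sigma_x(\kappa,a)\bigr)
\]
are smoothly compatible, and they trivialise the two projections of $D$ onto its sides $\R\times G^\N$. So $D$ is a smooth double vector bundle in which all four vector bundles are trivial. Its core has the fibres $K_x$, and is therefore not locally trivial at $x=0$.

\begin{thebibliography}{99}

\bibitem{dCM} F.~del Carpio-Marek, \emph{Geometric structures on degree 2 manifolds}, PhD thesis, IMPA, 2015.

\bibitem{ELP} P.~Enflo, J.~Lindenstrauss and G.~Pisier, \emph{On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

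\bibitem{GN} H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-dimensional Lie groups}, arXiv:2602.12362.

\bibitem{GR09} J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, J. Geom. Phys. 59 (2009), 1285--1305.

\bibitem{GR12} J.~Grabowski and M.~Rotkiewicz, \emph{Graded bundles and homogeneity structures}, J. Geom. Phys. 62 (2012), 21--36.

\bibitem{GM} A.~Gracia-Saz and K.~C.~H.~Mackenzie, \emph{Duality functors for $n$-fold vector bundles}, preprint, 2012.

\bibitem{HJ20} M.~Heuer and M.~Jotz Lean, \emph{Multiple vector bundles: cores, splittings and decompositions}, Theory Appl. Categ. 35 (2020); arXiv:1809.01484.

\bibitem{HJ23} M.~Heuer and M.~Jotz, \emph{A geometrisation of $\N$-manifolds}, arXiv:2305.19851.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{A general Fredholm theory I: a splicing-based differential geometry}, J. Eur. Math. Soc. 9 (2007), 841--876.

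\bibitem{KP} N.~J.~Kalton and N.~T.~Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{LS} D.~Li-Bland and P.~\v Severa, \emph{Quasi-Hamiltonian groupoids and multiplicative Manin pairs}, Int. Math. Res. Not. (2011), 2295--2350.

\bibitem{Ma} K.~C.~H.~Mackenzie, \emph{Double Lie algebroids and second-order geometry, I}, Adv. Math. 94 (1992), 180--239.

\bibitem{MP} E.~Meinrenken and J.~Pike, \emph{The Weil algebra of a double Lie algebroid}, arXiv:1901.00230.

\bibitem{PS} F.~Pelletier and A.~Schmeding, \emph{Flows and homotopies of Banach Lie algebroids}, arXiv:2608.28148.

\bibitem{Pr} J.~Pradines, \emph{Fibr\'es vectoriels doubles et calcul des jets non holonomes}, Esquisses Math. 29, Amiens, 1977.

\bibitem{Sh} A.~G.~Shaltut, \emph{A category of locally convex Lie algebroids}, arXiv:2607.07672.

\end{thebibliography}

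\end{document}
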